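# Convergent Presentations of First-Order Causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependencies between quantifiers in first-order proofs form a monoidal category of games and strategies, for which Mimram gave a finite presentation. He asked whether such presentations can be turned into normalizing rewriting systems, a question which was open already for bicommutative bialgebras. We show that the category of strategies has a finite *convergent* presentation, and that so do the categories of relations and of matrices over the natural numbers. Relations need no new generator, and the other two categories need two each. The normal forms are characterized by a condition on single wires and, in the case of matrices, write the coefficients in binary. Termination is proved by counting the paths in a diagram and the places where they meet.

---

A proof of a sequent between two prenex formulas determines which witnesses depend on which eigenvariables. Mimram [9] organized these dependencies into a monoidal category $\mathbf{Games}$. His main theorem presents it by thirteen generators and finitely many equations, which describe an idempotent bicommutative bialgebra with a dual. The proof extends the known presentations [6, 7, 11] of the category $\mathbf{Rel}$ of relations and of the category $\mathbf{MRel}$ of multirelations, the latter being the theory of bicommutative bialgebras.

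**From equations to rules.** These presentations do not compute by themselves: reaching a canonical form requires a global strategy for applying the equations. One would like finitely many local rules which, applied anywhere and in any order, always stop and always give the same result. Mimram raises this problem in the conclusion of [9], where he singles out bialgebras as a difficult case. It is recorded as open in [10, Example 2.17], and we know of no later solution. We prove (Theorem 11) that the following categories have finite convergent presentations:

- $\mathbf{Games}$, on the thirteen generators of [9] and two more;
- $\mathbf{MRel}$, on the five generators of bialgebras and two more;
- $\mathbf{Rel}$, on the five generators of bialgebras.

**Rewriting diagrams.** The closest result concerns linear maps over $\mathbb Z/2\mathbb Z$. Lafont [8] gave a finite confluent system for them, and Guiraud [4] proved its termination. Our canonical forms for relations, and the auxiliary gate $\kappa$ used to describe them, are adapted from Lafont's work. Bonchi, Gadducci, Kissinger, Sobociński and Zanasi [2] proved termination for *non-commutative* bialgebras, rewriting modulo the axioms of symmetric monoidal categories. We borrow their idea of a lexicographic order which counts paths, and Guiraud's idea of weighing a gate by quantities flowing to it from both directions. In our setting the symmetry is a generator and has to be normalized too.

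**Copying at the boundary.** Lafont's forms are grids, with a row for each input, a column for each output and a coefficient at each intersection. Over $\mathbb N$ an intersection can be arbitrarily large, so that it may separate two gates which a rule ought to bring together. We therefore let each input $x$ produce, at the boundary, the rows $x,2x,4x,\dots$ that it needs. All intersections are then bounded, and a carry is a gate which travels back to the boundary. The same device handles strategies: each Opponent move produces at the boundary one row for each side of the sequent.

Sections 1 and 2 introduce rewriting and the three categories. We construct the canonical forms in Section 3, derive the rules in Section 4 and prove termination in Section 5.

## 1. Presentations and rewriting

**Diagrams.** A signature generates a free strict monoidal category, whose morphisms we call *diagrams*. They are plane string diagrams up to deformation [5]. We draw the source at the top and the target at the bottom. We write $D;D'$ for $D$ followed by $D'$, $D\otimes D'$ for $D$ to the left of $D'$, and $1$ for an identity wire.

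An occurrence of a generator is a *gate*, and has upper and lower *legs*. Every diagram is a composite of *slices* $\mathrm{id}\otimes g\otimes\mathrm{id}$, each with one gate. We say that $L$ is a *subdiagram* of $D$ if $D$ has the form $C[L]=F;(\mathrm{id}\otimes L\otimes\mathrm{id});G$.

Suppose that every connected component of $D$ reaches the boundary. Suppose also that a gate has at least one lower leg, and that its lower legs all end on the lower boundary at consecutive places. Nothing can lie between these legs, so the gate commutes with all later slices. We say that it can be *split off* at the bottom. The same holds upside down.

**Convergent presentations.** A *rule* $L\Rightarrow N$ is a pair of parallel diagrams, and it rewrites $C[L]$ to $C[N]$. A signature with a set of rules is a 3-polygraph with one 0-cell [1, 3].

**Definition 1.** A *finite convergent presentation* of a strict monoidal category $\mathcal M$ is a finite signature with a finite, terminating and confluent set of rules, such that $\mathcal M$ is isomorphic to the category of diagrams modulo the congruence generated by the rules.

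**Lemma 2.** *Let $D\mapsto[\![D]\!]$ be a full strict monoidal functor from the diagrams over a finite signature to $\mathcal M$, bijective on objects. Suppose that a finite set of rules preserves $[\![-]\!]$ and terminates, and that irreducible diagrams with the same image are equal. Then it is a finite convergent presentation of $\mathcal M$.*

*Proof.* Every diagram rewrites to an irreducible one, which depends only on its image. This gives confluence, and shows that diagrams with the same image are congruent. ∎

## 2. Strategies, relations and their generators

**The categories.** We restate the definition of $\mathbf{Games}$ from [9]. Its objects are the words in two letters $P$ and $O$, which we call *colours*. The empty word is $I$, and occurrences of letters are *moves*. Given words $A$ and $B$, the *emitters* are the $P$-moves of $A$ and the $O$-moves of $B$. The other moves are *receivers*.

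A morphism $A\to B$, or *strategy*, is a set of *edges* from emitters to receivers which is acyclic in the following sense: some linear order on $A\sqcup B$ extends the orders of both words and increases along every edge. Composition follows edges through the middle word, and the tensor product is juxtaposition. A move with no edge is *isolated*.

The category $\mathbf{Rel}$ is the full subcategory on the words $P^n$. The category $\mathbf{MRel}$ has the same objects as $\mathbf{Rel}$, with matrices over $\mathbb N$ as morphisms and direct sum as tensor. Its edges are the nonzero entries.

Exchanging top with bottom and $P$ with $O$, while keeping left and right, is a contravariant involution of $\mathbf{Games}$. We call it the *mirror* and denote it by a bar.

**The gates.** Information flows down along $P$-wires and up along $O$-wires. Thus the *inputs* of a gate are its upper $P$-legs and its lower $O$-legs, and its other legs are *outputs*. We give each input and output a number, its *stage*, listed below from left to right. In $\mathbf{Games}$ and $\mathbf{Rel}$, the sum is read as union.

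| gate | type | meaning | input stages | output stages |
|---|---|---|---|---|
| $\tau$ | $PP\to PP$ | $(x,y)\mapsto(y,x)$ | 2, 3 | 3, 2 |
| $\kappa$ | $PP\to PP$ | $(x,y)\mapsto(x+y,x)$ | 2, 3 | 3, 2 |
| $\delta$ | $P\to PP$ | $x\mapsto(x,x)$ | 2 | 3, 2 |
| $\mu$ | $PP\to P$ | $(x,y)\mapsto x+y$ | 2, 3 | 3 |
| $\varepsilon$ | $P\to I$ | erasure | 0 | |
| $\eta$ | $I\to P$ | zero | | 4 |
| $\chi$ | $PO\to OP$ | each input goes to the output of its colour | 2, 2 | 2, 2 |
| $c$ | $PO\to I$ | the input goes to the output | 1 | 2 |
| $b$ | $PO\to P$ | the input goes to both outputs | 1 | 2, 2 |
| $s$ | $P\to P$ | $x\mapsto 2x$ | 1 | 1 |
| $d$ | $P\to PP$ | $x\mapsto(x,2x)$ | 1 | 2, 1 |

Mirror gates have the same stages, and $\bar\chi=\chi$. Our signatures are

$$
\begin{aligned}
\Sigma_{\mathbf{Rel}}&=\{\tau,\delta,\mu,\varepsilon,\eta\},\\
\Sigma_{\mathbf{MRel}}&=\Sigma_{\mathbf{Rel}}\cup\{s,d\},\\
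\Sigma_{\mathbf{Games}}&=\Sigma_{\mathbf{Rel}}\cup\overline{\Sigma_{\mathbf{Rel}}}\cup\{\chi,c,\bar c,b,\bar b\}.
\end{aligned}
$$

Without $b$ and $\bar b$, the last one consists of the thirteen generators of [9]. We call $\varepsilon,\eta,\bar\varepsilon,\bar\eta$ the *units*, and $c,b,\bar c,\bar b,s,d$ the *raw* gates.

The gate $\kappa$ is auxiliary. It has the same meaning as the *triangle*
$$(\delta\otimes1);(1\otimes\tau);(\mu\otimes1).$$
We write $\Sigma^+$ for $\Sigma$ with $\kappa$ added, together with $\bar\kappa$ in the case of $\mathbf{Games}$. The *expansion* $E(D)$ replaces these gates by triangles and mirror triangles.

**Paths.** A *path* follows the flow along wires, and passes through a gate from an input to an output which depends on it. It makes a *step* when it passes through $s$, leaves $d$ by the right output, or changes colour. Steps occur only at raw gates.

In $\mathbf{Games}$, the edges of $[\![D]\!]$ are the pairs of moves joined by a path. In $\mathbf{MRel}$, the entry $(i,j)$ of $[\![D]\!]$ is the sum of $2^{k}$ over the paths from $i$ to $j$, where $k$ is the number of steps of the path.

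**Lemma 3.** *No path passes twice through a gate.*

*Proof.* Write the diagram as slices $A_{k-1}\to A_k$. In the source of every generator the inputs precede the outputs, and the same holds in its target. We can therefore order $A_{k-1}\sqcup A_k$ linearly, compatibly with both words, as follows. First come the ends of the wires to the left of the gate, then its inputs, then its outputs, and then the ends of the wires to its right. The two ends of a wire are taken in the order of the flow.

Two linear orders which agree on the intersection of their domains extend to a linear order on the union. Hence all these orders have a common extension. It increases along paths, and places all outputs of a gate after all its inputs. ∎

## 3. Canonical forms

In this section diagrams are over $\Sigma^+$.

**Definition 4.** A wire between two gates is *bad* if it goes from an output to an input of strictly smaller stage. A diagram is *canonical* if it has no bad wire.

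For instance, $d;(1\otimes s);\mu$ is canonical and denotes $x\mapsto5x$, whereas $\delta;\mu$ is not canonical. Subdiagrams of canonical diagrams are canonical.

**Rows and columns.** Consider a canonical diagram without units, for $\mathbf{Games}$ or $\mathbf{Rel}$. The input of each raw gate is attached to an emitter, since all outputs have stage at least 2.

A *row* starts at an output of a raw gate, or at an emitter not attached to a raw gate. It continues for as long as it can by entering gates at stage 2 and leaving them at stage 2, keeping its colour. It ends either at a gate $\mu$ or $\bar\mu$, or with a wire leading to an input of stage 3 or to a receiver.

A *column* is traced backwards from a receiver, through outputs and inputs of stage 3. It begins either at a gate $\delta$ or $\bar\delta$, or with the last wire of a row.

Since no wire is bad, every input of stage 2 is on a row and every output of stage 3 is on a column. Thus each gate $\tau,\kappa,\delta,\mu$ lies on exactly one $P$-row, which enters it by its leftmost upper leg, and on exactly one $P$-column. The mirror statement also holds. Each $\chi$ lies on one row of each colour. Every row ends on a column.

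**Proposition 5.** *Every morphism $M$ of $\mathbf{Games}$, $\mathbf{Rel}$ or $\mathbf{MRel}$ is denoted by exactly one canonical diagram $\operatorname{can}(M)$.*

*Proof.* In a canonical diagram, the leg of a unit ends on the boundary. Following paths, we see that every component reaches the boundary, and that a move is isolated exactly when it is attached to a unit. Units can be split off, and put back without creating a bad wire. We may therefore assume that $M:A\to B$ has no isolated move and that diagrams have no units.

*Strategies.* We use induction on the number of edges, and distinguish the following cases.

1. Some edge has both ends in $B$. Let $e$ be the last emitter of $B$ with such an edge.
2. Case 1 fails, and some edge has both ends in $A$.
3. All edges are between $A$ and $B$, and $A$ begins with $P$. Let $e$ be this first move.
4. Cases 1 to 3 fail, and $B$ begins with $O$.

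If none of these applies, then $A$ and $B$ are empty. Indeed, otherwise both words are nonempty and begin with receivers $a\in A$ and $a'\in B$. There are edges $i'\to a$ and $i\to a'$ with $i'\in B$ and $i\in A$, which give the cycle $a<i<a'<i'<a$. When $A$ and $B$ are empty, the only canonical diagram is the empty one. Cases 2 and 4 are treated as the mirror images of cases 1 and 3, to which we now turn.

Let $f$ be the last move of $B$ with an edge from $e$. Consider the moves $j$ of $B$ up to and including $f$, starting just after $e$ in case 1 and from the first move in case 3. Assign gates to them as follows.

| the move $j$ | gate |
|---|---|
| has colour $O$ | $\chi$ |
| has colour $P$ and no edge from $e$ | $\tau$ |
| has edges from $e$ and from another emitter | $\kappa$, or $\mu$ if $j=f$ |
| has an edge from $e$ only | $\delta$, or no gate if $j=f$ |

Join these gates in order, the right lower leg of each being the leftmost upper leg of the next. In case 1, begin the chain with $\bar b$ if $e$ has an edge to $A$, and with $\bar c$ otherwise. Adding identity wires on the sides gives a diagram $R$ with target $B$.

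Let $M'$ be obtained from $M$ by deleting the edges from $e$ to $B$, and then the moves which have become isolated. It is a strategy with fewer edges. We claim that the unique canonical diagram for $M$ is
$$
\operatorname{can}(M');R\quad\text{in case 1},\qquad\qquad(1\otimes\operatorname{can}(M'));R\quad\text{in case 3}.\tag{1}
$$

This diagram denotes $M$, and $R$ is canonical. The $P$-wires from $\operatorname{can}(M')$ to gates of $R$ enter at stage 3, so they are not bad. The $O$-wires from gates of $R$ to $\operatorname{can}(M')$ leave at stage 2. They do not enter raw gates, because by the choice of $e$ the corresponding emitters of $M'$ have no edge within its target. So (1) is canonical.

Conversely, let $D$ be canonical and denote $M$. Colours change only at raw gates, so an emitter has an edge within its own word exactly when it is attached to a raw gate. In case 1, the gate attached to $e$ is therefore the one prescribed above.

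Let $\rho$ be the $P$-row of $e$. Let $\Gamma$ be the simple curve which starts at $e$, follows $\rho$, and then follows the column on which $\rho$ ends down to $B$. Let $\Omega$ be the region which $\Gamma$ cuts off on the left of $\rho$. It lies between $\Gamma$ and the lower boundary in case 1, and is everything to the left of $\Gamma$ in case 3. In both cases it contains no move of $A$ other than possibly $e$.

By the choice of $e$, there is no raw gate inside $\Omega$, and every other $P$-row starts outside the closure of $\Omega$. Such a row can meet $\Gamma$ only at a gate of the column part of $\Gamma$. It would enter this gate from the left, that is, from $\Omega$. Hence it never meets $\Gamma$ or $\Omega$. It follows that there is no gate on $\Gamma$ after the end of $\rho$, and no gate $\tau,\kappa,\delta,\mu,\chi$ inside $\Omega$. There is no gate $\bar\tau,\bar\kappa,\bar\delta,\bar\mu$ inside $\Omega$ either, since its column must reach $A$ and cannot cross $\Gamma$.

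Thus $\Omega$ contains no gate. The lower legs which branch off $\rho$ go straight to consecutive moves of $B$, and $\Gamma$ ends at the next move, which must be $f$. We can split off the gates of $\rho$ at the bottom, from the last to the first, and then the raw gate in case 1.

The gate above a $P$-move $j$ connects $e$ to $j$ unless it is $\tau$. It connects another emitter to $j$ exactly when it has an input of stage 3, since every wire is reached from some emitter. So the gates split off form $R$. What remains is canonical and denotes $M'$ or $1\otimes M'$, the first wire being bare in case 3. By induction, $D$ is the diagram (1).

*Relations.* For $\mathbf{Rel}$ only case 3 occurs, so $\operatorname{can}(M)$ is a diagram over $\Sigma^+_{\mathbf{Rel}}$. Note that (1) realizes each edge by exactly one path.

*Multirelations.* In a canonical diagram, the gates $s$ and $d$ form chains which hang from the emitters and continue through the outputs of stage 1. They can be split off at the top. The diagram is then
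$$(T_1\otimes\dots\otimes T_m);\operatorname{can}(Q)$$
for some possibly empty chains $T_i$ and some relation $Q$ without isolated moves. Conversely, every such composite is canonical.

A chain sends $x$ to $(2^kx)_{k\in S}$, listed in increasing order, where $S\subset\mathbb N$ is finite and nonempty. Each such $S$ comes from exactly one chain: for $0\le k<\max S$, use $d$ if $k\in S$ and $s$ otherwise. If $S_i$ is the set of $T_i$, then the entry $(i,j)$ of the composite is
$$\sum\{2^k : k\in S_i\text{ and }(i,k)\mathrel Qj\}.$$
By uniqueness of binary expansions, exactly one choice of the $S_i$ and of $Q$ gives $M$. ∎

The construction also shows that *a row meets a column at most once*. For $\mathbf{MRel}$, rows and columns are understood to be those of $\operatorname{can}(Q)$.

## 4. The rewriting rules

**Obstructions.** A bad wire joins two gates, but other gates may prevent them from forming a subdiagram. The next lemma shows that one extra gate is always enough.

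**Lemma 6.** *Let $D$ be a non-canonical diagram over $\Sigma^+$ whose subdiagrams with fewer gates are canonical. Up to the mirror and to identity wires on both sides, one of the following holds.*

- *$D$ consists of two gates, with a bad wire from one, $g$, to the other, $h$.*
- *$D=(g\otimes\mathrm{id});(1\otimes g');(h\otimes\mathrm{id})$, where $g\in\{\tau,\kappa,\delta\}$, $g'\in\{\tau,\kappa,\delta,\mu,\chi\}$, $h$ has two upper legs, and the wire from $g$ to $h$ is bad.*

*Proof.* We may assume that $D$ has a bad $P$-wire $\ell$, going down from $g$ to $h$. Deleting the first or the last slice of $D$ leaves a canonical diagram. Hence $g$ is first and $h$ is last in *every* decomposition into slices. What lies between them has the form $K'\otimes\ell\otimes K$, and no gate of $K'$ or $K$ can be moved above $g$ or below $h$.

A $P$-leg which is the second of two upper legs has stage 3. If $\ell$ is such a leg of $h$, then $g=\eta$. So in all cases $\ell$ is the leftmost lower leg of $g$ or the leftmost upper leg of $h$, and consequently $K'$ has no gate. If $K$ has no gate either, we are done.

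Otherwise, for the same reason, $\ell$ is the left one of two lower legs of $g$, and the left one of two upper legs of $h$. Then $g\in\{\tau,\kappa,\delta\}$. Indeed the only other candidate is $d$, whose left output gives a bad wire only by entering $s$, $d$ or $\varepsilon$, and these have one upper leg. Let $y$ be the right lower leg of $g$, and $z$ the right upper leg of $h$. They are the first moves of the source and of the target of the canonical diagram $K$.

No unit or raw gate of $K$ is attached to $y$ or $z$. This would give a bad wire which survives the deletion of $h$ or of $g$.

Suppose that a unit of $K$ is attached to another move of the source. It can be split off at the top of $K$, to the right of $y$, and hence moved above $g$, which is impossible. The same argument applies to the target, with $z$ and $h$. So $K$ has no unit.

Suppose next that $K$ has a raw gate. The proof of Proposition 5 then splits off a gate $s$ or $d$ at the top, or a factor $R$ of case 1 at the bottom, or the mirror image of such a factor at the top. This factor lies to the right of $y$ or $z$, which is impossible again.

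Case 3 therefore applies, and $K=(1\otimes K'');R$. The diagram $K''$ could be moved above $g$, so it has no gate. If $R$ had two gates or more, its last gate would lie to the right of $z$ and could be moved below $h$. So $R$ is a single gate $g'$. ∎

We call such a diagram, with the identity wires on its sides removed, an *obstruction*. There are finitely many obstructions, and every non-canonical diagram contains one. The triangle and its mirror image are obstructions.

**Definition 7.** The rewriting system on $\Sigma$ has one rule
$$E(L_0)\ \Longrightarrow\ E(\operatorname{can}[\![L_0]\!])$$
for each obstruction $L_0$ over $\Sigma^+$ other than the triangle and its mirror image.

All three systems contain the bialgebra law
$$\mu;\delta\ \Rightarrow\ (\delta\otimes\delta);(1\otimes\tau\otimes1);(\mu\otimes\mu).$$
For $\mathbf{Rel}$ and $\mathbf{Games}$ we have $\delta;\mu\Rightarrow1$. For $\mathbf{MRel}$, carries are performed by rules such as
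$$\delta;\mu\Rightarrow s,\qquad \mu;s\Rightarrow(s\otimes s);\mu,\qquad \delta;(1\otimes s)\Rightarrow d,\qquad d;(s\otimes1)\Rightarrow s;\delta.$$
Their analogues for $\mathbf{Games}$ include
$$(\delta\otimes1);(1\otimes c)\Rightarrow b,\qquad(\chi\otimes1);(1\otimes c)\Rightarrow(1\otimes\bar\tau);(c\otimes1).$$

**Lemma 8.** *If a diagram $D$ over $\Sigma$ is irreducible, then $D=E(\operatorname{can}[\![D]\!])$.*

*Proof.* Choose $D_0$ over $\Sigma^+$ with $E(D_0)=D$ and with as few gates as possible. It has no triangle or mirror triangle as a subdiagram. If it contained another obstruction $L_0$, then $D$ would contain $E(L_0)$ and be reducible. So $D_0$ is canonical, and Proposition 5 applies. ∎

## 5. Termination

From now on diagrams are over $\Sigma$. The rules may duplicate gates and create crossings, so we measure a diagram through its paths.

**Strands and events.** A *strand* is a maximal path. By Lemma 3 there are finitely many, and every path extends to one. For a wire $a$, let $u(a)$ be the number of ways of extending it backwards as far as possible, and $v(a)$ the number of ways of extending it forwards as far as possible. Then $t(a)=u(a)v(a)$ is the number of strands through $a$.

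We call $\tau,\bar\tau,\chi$ *crossings*, $\delta,\bar\delta$ *splits*, and $\mu,\bar\mu$ *merges*. Raw gates are none of these. Each crossing, split or merge has two *branches*, which are respectively its two transverse lines, its two outputs or its two inputs. Two strands have an *encounter* at such a gate if they use different branches of it. The *cost* of the gate, or of the encounter, is 1 for a crossing and 2 for a split or a merge.

The passage of a path through a crossing, split or merge is an *event*. Its *weight* is the value of $t$ on the other branch. Its *rank*, which is 4, 5 or 6, is the sum of the stages of the input and of the output used.

**The measure.** We attach six natural numbers to a diagram.

- $\Phi_1$ is the number of strands.
- $\Phi_2$ is the sum of $u(a)$ over the input wires $a$ of the raw gates.
- $\Phi_3$ is the sum, over all crossings, splits and merges, of the cost of the gate times the product of the values of $t$ on its two branches.
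- $\Phi_4$ is the sum, over all strands and all pairs formed of an event and a later step on the strand, of the weight of the event.
- $\Phi_5$ is the sum, over all strands and all pairs formed of an event and a later event of strictly smaller rank on the strand, of the product of their weights.
- $\Phi_6$ is the number of units plus twice the number of other gates.

We order the tuples $\Phi=(\Phi_1,\dots,\Phi_6)$ lexicographically.

**Lemma 9.** *Let $N=E(\operatorname{can}(M))$, where $M$ has no isolated move.*

1. *In $\mathbf{Games}$, $N$ has one strand for each edge, and it has at most one step. In $\mathbf{MRel}$, $N$ has one strand from $i$ to $j$ for each term $2^k$ in the binary expansion of the entry $(i,j)$, and it has $k$ steps.*
2. *On each strand the steps precede the events, and the ranks weakly increase. The number of paths from an emitter to the input of a raw gate is the largest number of steps on a strand from that emitter.*
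3. *Two distinct strands have at most one encounter. They have one at a split exactly when they have the same emitter and the same number of steps. They have one at a merge exactly when they have the same receiver. In $\mathbf{Games}$, strands with the same emitter do not cross.*

*Proof.* A strand passes through its raw gates, then follows a row, and then follows a column. Its events have rank 4 along the row, rank 5 where it leaves the row, and rank 6 along the column. This remains true when $\kappa$ is expanded. Together with the proof of Proposition 5, it gives the first two claims.

Two strands have an encounter at a split exactly when they share their row, and at a merge exactly when they share their column. Such an encounter is unique. They cannot share both, since a row meets a column at most once.

Two strands of the same colour cross only where one is on its row and the other on its column. If they share a row or a column, the only candidate is a place where one of them leaves its row, and that strand passes through no crossing there. Otherwise, two crossings would require the row of each to meet the column of the other. Each crossing would then lie above the other, which is impossible.

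Rows of different colours are monotone in height, and at every $\chi$ the $P$-row passes from left to right as we go down. So they cross at most once. If they start at the same gate $b$ or $\bar b$, one lies above this gate and the other below it, so they do not cross. ∎

**Proposition 10.** *For every rule $L\Rightarrow N$ and every context $C$, we have $\Phi(C[N])<\Phi(C[L])$.*

*Proof.* The system for $\mathbf{Rel}$ is part of that for $\mathbf{Games}$, so it needs no separate treatment. Write $L=E(L_0)$, and let $g$ and $h$ be the gates of $L_0$ at the start and at the end of the bad wire given by Lemma 6.

We call the strands of $L$ and of $N$ *local*. A strand of the whole diagram is made of pieces of the context and of local strands, possibly several. Suppose that the local strands of $N$ inject into those of $L$, preserving ends on the boundary and sending ends at units to ends at units. This induces an injection on strands of the whole diagrams. If the local injection is not onto, neither is the induced one, and $\Phi_1$ decreases. If it is onto, then $u$ and $v$ are unchanged on all wires of the context, including those attached to $L$.

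*Rules with a unit.* By Lemma 6, $L_0$ has two gates. Up to the mirror, consider first the cases where both are units, where $\eta$ feeds $\mu$ or $\kappa$, and where $\delta$, $\kappa$, $d$ or $b$ feeds an erasure. The rule then removes at least one local strand beginning or ending at the unit and keeps the others, so $\Phi_1$ decreases.

In the remaining cases the unit is attached to a crossing, to the only input of a gate, or to the only output of a gate. The rule deletes that gate and puts a unit on each leg which was joined to the old unit by a path. For a crossing, the other line becomes a plain wire. Strands correspond bijectively, surviving wires keep their values $u$ and $v$, and strands can only lose events or steps. Hence none of $\Phi_1,\dots,\Phi_5$ increases. The contribution to $\Phi_6$ falls from 3 to at most 2.

Assume now that $L$ has no unit. Then $[\![L]\!]$ has no isolated move, and Lemma 9 applies to $N$. We show in turn that each of $\Phi_1,\dots,\Phi_5$ does not increase if the previous ones are unchanged, and that one of them decreases.

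*The number of strands.* Between two given moves, $N$ has at most as many strands as $L$. This is clear in $\mathbf{Games}$. In $\mathbf{MRel}$ it holds because the binary expansion is the unique shortest way of writing a number as a sum of powers of 2.

So either $\Phi_1$ decreases, or we can identify the local strands of $L$ with those of $N$, preserving their ends and, in $\mathbf{MRel}$, their numbers of steps. Assume the latter. Write $u_i$ and $v_j$ for the values of $u$ and $v$, in the whole diagram, at an emitter $i$ and a receiver $j$ of $L$. For a local strand $p$ from $i$ to $j$, put $t_p=u_iv_j$. On a wire of $L$ or $N$, the value of $t$ is the sum of $t_p$ over the local strands $p$ through it.

*Raw gates.* The local contribution to $\Phi_2$ is $\sum_iu_in_i$, where $n_i$ counts the local paths from $i$ to the input of a raw gate. In $N$, the number $n_i$ is the number of steps of some strand $p_i$ from $i$. In $L$ this strand has at least as many steps; in $\mathbf{Games}$, this is because a strand whose ends have different colours must make a step. So $\Phi_2$ does not increase.

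Assume that it is unchanged. Then in $L$ every path from $i$ to a raw gate is an initial segment of $p_i$, and $p_i$ makes a step at that gate. This has three consequences.

- (a) No raw gate of $L$ can be reached from the left output of a gate $d$. In $\mathbf{Games}$, where $n_i\le1$, none can be reached from any raw gate.
- (b) Each local strand has the same number of steps in $L$ and in $N$. In $\mathbf{Games}$, this number is at most one and its parity is determined by the ends.
- (c) If two local strands from the same emitter first separate at a raw gate, their numbers of steps differ. In $\mathbf{MRel}$, the one with fewer steps leaves on the left.

*Encounters.* The local contribution to $\Phi_3$ is
$$\sum_{\{p,q\}}t_p\,t_q\operatorname{cost}(p,q),$$
where the sum is over pairs of distinct local strands and $\operatorname{cost}(p,q)$ is the total cost of their encounters. We compare $L$ and $N$ pair by pair, using Lemma 9(3).

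- If $p$ and $q$ have the same receiver, their only encounter in $N$ is a merge. They must also merge in $L$.
- If they have the same emitter and the same number of steps, their only encounter in $N$ is a split. By (c) they also have an encounter at a split in $L$.
- Otherwise their cost in $N$ is at most 1. If they have an encounter at a split or a merge in $L$, their cost in $L$ is strictly larger. Suppose that they do not.
  - If their emitters differ, they are two curves with distinct ends on the boundary which meet only at crossings. The parity of the number of crossings is determined by these ends, so they cross in $L$ if they cross in $N$.
  - If their emitters agree, they separate at a raw gate and afterwards meet only at crossings. In $\mathbf{Games}$ they do not cross in $N$. In $\mathbf{MRel}$ they leave the raw gate on the same sides in $L$ and $N$, by (c), and the parity argument applies again.

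So $\Phi_3$ does not increase. Assume that it is unchanged. Then each pair has the same encounters in $L$ as in $N$: either none, or exactly one, of the same kind. The total weight of the events on a local strand $p$ is the sum of $t_q$ over the strands $q$ which it encounters. It is therefore the same in $L$ and in $N$.

*Events before steps.* Call a term of $\Phi_4$ or $\Phi_5$ *inner* if both members of its pair belong to one passage of the strand through $L$, or through $N$. Each passage keeps its total weight and, by (b), its number of steps. Hence the sum of the terms of $\Phi_4$ which are not inner is unchanged. By Lemma 9(2), $N$ has no inner term, so $\Phi_4$ does not increase.

Suppose that $h$ is raw. Then $g$ is not raw, by (a). Some path passes through an event of $g$, follows the bad wire and makes a step at $h$. This gives a positive inner term for $L$, and $\Phi_4$ decreases.

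If $h$ is not raw, the bad wire goes from stage 3 to stage 2. By Lemma 6, $L$ then has no raw gate at all. Neither has $N$, by (b). This is the only case left.

*Ranks.* Each local strand now has a constant colour and is monotone in height. If two local strands have exactly one encounter, the ranks of their two events are determined by its kind and by their ends:

- at $\chi$, both ranks are 4;
- at another crossing, the strand whose emitter is on the left has rank 4, and the other has rank 6;
- at a split, the strand whose receiver is on the right has rank 4, and the other has rank 5;
- at a merge, the strand whose emitter is on the left has rank 5, and the other has rank 6.

So each local strand has the same total weight in each rank in $L$ and in $N$. The sum of the terms of $\Phi_5$ which are not inner is therefore unchanged, and $N$ has no inner term by Lemma 9(2). It remains to find an inner term in $L$. By the mirror symmetry, we may suppose that the bad wire has colour $P$.

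Some path enters the bad wire just after an event of rank 6, unless $g=\delta$, in which case the rank is 5. Some path leaves it through an event of rank 4, unless $h=\mu$, in which case the rank is 5. Joining these paths gives an inner term, except when $g=\delta$ and $h=\mu$.

In that case, Lemma 6 shows that $L_0$ is either $\delta;\mu$ or has a middle gate $g'\in\{\tau,\kappa,\delta,\mu\}$. If $g'=\tau$, then $L_0$ is the triangle, which gives no rule. In the other cases, both outputs of $g$ lead to $h$. Then $L$ has two strands with the same ends and no steps, which is impossible in $N$, so $\Phi_1$ would already have decreased. Hence $\Phi_5$ decreases. ∎

**Theorem 11.** *The rules of Definition 7 form finite convergent presentations of*

1. *the category $\mathbf{Games}$, on the thirteen generators of [9] together with $b$ and $\bar b$;*
2. *the category $\mathbf{MRel}$, that is, the theory of bicommutative bialgebras, on $\tau,\delta,\mu,\varepsilon,\eta,s,d$;*
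3. *the category $\mathbf{Rel}$, that is, the theory of qualitative bicommutative bialgebras, on $\tau,\delta,\mu,\varepsilon,\eta$.*

*In each case the normal form of a diagram $D$ is $E(\operatorname{can}[\![D]\!])$.*

*Proof.* The functor $[\![-]\!]$ is full by Proposition 5. The rules preserve it by definition, and there are finitely many of them by Lemma 6. They terminate by Proposition 10. By Lemma 8, an irreducible diagram is determined by its image. We conclude by Lemma 2. ∎

One may also keep $\kappa$, and $\bar\kappa$ for $\mathbf{Games}$, as generators, and use the rules $L_0\Rightarrow\operatorname{can}[\![L_0]\!]$ for all obstructions. This gives convergent presentations in which *every left-hand side has at most three gates*. For termination, compute $\Phi_1,\dots,\Phi_5$ on the expansion and $\Phi_6$ on the diagram itself. The only new rules contract a triangle or its mirror image. They leave the first five numbers unchanged and decrease the sixth.

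## 6. Conclusion

The finite presentations of strategies, relations and multirelations given in [9] can all be replaced by finite convergent ones. In particular, the theory of bicommutative bialgebras has a finite convergent presentation.

For $\mathbf{Games}$ and $\mathbf{MRel}$ we have added two definable generators, as is customary in completion procedures. We have not determined whether this is necessary. Our normal forms do depend on them: $b$ and $d$ distinguish a copy made at the boundary from a copy made along a row, and after replacing them by composites of the old generators a local rule could confuse the two. The existence of finite convergent presentations on exactly the original signatures thus remains open for these two categories. We have also kept to the setting of [9], in which formulas have no propositional connectives.

## References

[1] D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. Métayer and S. Mimram. *Polygraphs: From Rewriting to Higher Categories.* London Mathematical Society Lecture Note Series 495. arXiv:2312.00429.

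[2] F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński and F. Zanasi. String diagram rewrite theory II: Rewriting with symmetric monoidal structure. arXiv:2104.14686.

[3] A. Burroni. Higher-dimensional word problems with applications to equational logic. *Theoretical Computer Science* 115, 1993.

[4] Y. Guiraud. Termination orders for 3-dimensional rewriting. *Journal of Pure and Applied Algebra* 207, 2006. arXiv:math/0612083.

[5] A. Joyal and R. Street. The geometry of tensor calculus, I. *Advances in Mathematics* 88, 1991.

[6] S. Lack. Composing PROPs. *Theory and Applications of Categories* 13, 2004.

[7] Y. Lafont. Equational reasoning with 2-dimensional diagrams. In *Term Rewriting*, Lecture Notes in Computer Science 909, 1995.

[8] Y. Lafont. Towards an algebraic theory of Boolean circuits. *Journal of Pure and Applied Algebra* 184, 2003.

[9] S. Mimram. The structure of first-order causality. In *Logic in Computer Science*, 2009. arXiv:0908.3994; extended version arXiv:1101.4813.

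[10] S. Mimram. Towards 3-dimensional rewriting theory. *Logical Methods in Computer Science* 10(2:1), 2014. arXiv:1403.4094.

[11] T. Pirashvili. On the PROP corresponding to bialgebras. *Cahiers de topologie et géométrie différentielle catégoriques* 43, 2002.
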